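\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Phase transitions in the XY model with decaying magnetic fields:\\ the critical exponent is two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nearest neighbor XY model on $\Z^d$, $d\ge3$, in a magnetic field decaying like $|x|^{-\alpha}$. At low temperature we prove that there are several DLR measures if $\alpha>2$ and exactly one if $\alpha<2$. The threshold is located up to logarithmic factors, and no assumption is made on the boundary conditions. The main step is a Harnack inequality in zero field: an arbitrary change of the spins outside a cube of radius $2R$ changes the probability of any event in the concentric cube of radius $R$ by a factor at most $\exp(R^{d-2}(\log R)^C)$.
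\end{abstract}

\section{Introduction}

The XY model is the simplest lattice ferromagnet with a continuous symmetry. In dimension $d\ge3$ it is magnetized at low temperature \cite{FSS}, and we ask how strong an external field must be in order to select a single state. The hamiltonian is
\begin{equation}\label{ham}
H^\eta_{\La}(\theta)=-\sum_{\{x,y\}\cap\La\neq\emptyset}S_x\cdot S_y-\sum_{x\in\La}h(x)\cos\theta_x .
\end{equation}
Here $\La\subset\Z^d$ is finite, the first sum runs over nearest neighbor pairs, $S_x=e^{i\theta_x}$ is a unit vector of $\mathbb C=\mathbb R^2$, and $S=\eta$ outside $\La$. The field is non negative, the main example being
\begin{equation}\label{field}
h(x)=h^*|x|^{-\alpha}\quad(x\ne0),\qquad h(0)=h^*,\qquad h^*,\alpha>0,
\end{equation}
where $|x|=\max_i|x_i|$. Such a field leaves the pressure unchanged, so the number of DLR measures cannot be read off from the thermodynamics.

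For Ising spins the question was studied by Bissacot, Cassandro, Cioletti and Presutti \cite{BCCP}, after the summable case had been treated in \cite{BC}. They found that at low temperature the transition survives for $\alpha>1$ and disappears for $\alpha<1$. Uniqueness at the other temperatures is the subject of \cite{CV}, and the problem has since been considered on trees \cite{BEE}, for long range interactions \cite{ABEH} and in a half space \cite{BM}. All these works concern discrete spins. For the XY model the classical uniqueness theorems \cite{BFL,MMP} deal with translation invariant states or with strong fields. We know of no earlier result on the threshold for a continuous symmetry.

In this paper we show that for the XY model the threshold is $\alpha=2$. If $\alpha>2$ there is a phase transition whenever the spontaneous magnetization is positive (Theorem \ref{thm:coex}). If $\alpha<2$ and $\beta\ge\beta_0(d)$ there is only one DLR measure (Theorem \ref{thm:uniq}). For $1<\alpha<2$ the same field therefore preserves the Ising transition and destroys the XY transition.

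The exponent is easy to guess. In a cube of radius $R$ the field contributes $R^{d-\alpha}$ to the energy, while turning the spins costs $R^{d-2}$. The difficulty is that when $\alpha>1$ the field is much smaller than the surface term $R^{d-1}$, which is the only a priori bound on the effect of a boundary condition. Moreover there is no minimal boundary condition to which the others can be compared, and a general one may force vortices, or walls across which the angle turns by $2\pi$. We prove that the surface term can always be replaced by $R^{d-2}(\log R)^C$ (Theorem \ref{thm:harnack}). This estimate concerns the model in zero field, and it applies to all of its DLR measures.

The proof looks for a closed surface on which all the spins lie in a fixed quadrant. Inside such a surface the model is monotone. When there is no such surface we create one by a rotation which depends on the configuration and may insert new vortices, and we control both its energy and the number of rotations needed. Several ideas are borrowed. The estimate for rotations is Pfister's \cite{Pf}. The interpolation which inserts vortices is the averaged projection of Hardt, Kinderlehrer and Lin \cite{HKL}, whose energy bound for minimizing harmonic maps is a zero temperature counterpart of Theorem \ref{thm:harnack}; for other work relating harmonic maps to spin systems see the references in \cite{GM}. Paths are detected by the binary trees of \cite{Sz,Ra}. The final iteration over concentric surfaces follows the pattern of \cite{BMPZ,BCCP}, with a $(d-2)$-dimensional content in place of the number of minus spins.

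\section{Existence of phase transitions}

We write $\mu^\eta_{\La,h}$ and $\av{\cdot}^\eta_{\La,h}$ for the Gibbs measure of \eqref{ham} at inverse temperature $\beta$, and $+$ for the boundary condition $\eta\equiv1$. By Ginibre's inequality \cite{Gi}, $\mu^+_{\La,h}$ converges to a DLR measure $\mu^+_h$ as $\La\uparrow\Z^d$. The spontaneous magnetization $m^*(\beta)=\mu_0^+(\cos\theta_0)$ is positive for large $\beta$ \cite{FSS}. Throughout the paper $d\ge3$.

\begin{theorem}\label{thm:coex}
Suppose that $m^*(\beta)>0$ and that $h\ge0$ satisfies
\[
\sum_{k\ge0}4^k\max_{2^k\le|x|<2^{k+1}}h(x)<\infty .
\]
Then there is more than one DLR measure. This applies to \eqref{field} for every $\alpha>2$.
\end{theorem}

We put $\La_r(z)=\{x:|x-z|\le r\}$, $\La_r=\La_r(0)$ and $\Sigma_r=\{x:|x|=r\}$, radii being rounded to integers. The constants $c,C>0$ depend only on $d$ and may change from line to line.

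We shall use four classical facts. Consider an XY ferromagnet on a finite graph, with an additional term $\sum_xb_x\cdot S_x$ in the exponent of the Gibbs weight and partition function $Z(b)$. Let $S^1,S^2$ and $b^1,b^2$ be the components in an orthonormal frame.

\begin{itemize}
\item[(F1)] If $b^1,b^2\ge0$, monomials in one component of the spins have non negative expectation. Two monomials in the same component are positively correlated, and two monomials in different components are negatively correlated \cite{Mo,Du76,KPV}; see also \cite{BLU}.
\item[(F2)] If $b^1$ is real and $\operatorname{Re}b^2_x>0$ for all $x$, then $Z(b)\neq0$. This is contained in the Lee--Yang theorem for two components \cite{Du79,LS}.
\item[(F3)] For the nearest neighbor model on a torus of even side, in a uniform field, and for any $\mathbb R^2$ valued function $g$ of the edges, $\av{\exp\sum_eg(e)\cdot\nabla_eS}\le\exp(\|g\|_2^2/2\beta)$ \cite{FSS}.
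\item[(F4)] If $b^2=0$, then $\av{S^1_x}=\sum_yb^1_y\av{S^2_xS^2_y}$. This follows by differentiating $\av{S_x^2}$ under a global rotation of the integration variables.
\end{itemize}

\begin{lemma}\label{lem:LY}
If $b^1,b^2\ge0$, then $\av{S^2_x}_{b^1,b^2}\le\sum_y\av{S^2_xS^2_y}_{b^1,0}\,b^2_y$.
\end{lemma}

\begin{proof}
By continuity we may take $b^2>0$. By (F2), $\phi(t)=\av{S^2_x}_{b^1,tb^2}$ is holomorphic for $\operatorname{Re}t>0$. We claim that $\operatorname{Re}\phi\ge0$ there. Attach to $x$ a new spin, with coupling $\varepsilon>0$ and field $(0,u)$. The partition function is multiplied by a constant times $I_0(u)+\varepsilon\phi(t)I_0'(u)+O(\varepsilon^2)$, where $I_0$ is the modified Bessel function. A simple imaginary zero $u_0$ of $I_0$ moves to $u_0-\varepsilon\phi(t)+O(\varepsilon^2)$, so (F2) gives the claim. The Schwarz--Pick lemma now gives $\phi'(t)\le\phi(t)/t$ for $t>0$. Since $\phi(0)=0$, it follows that $\phi(1)\le\phi'(0)$.
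\end{proof}

Let $G_{D,h}(x,y)=\av{\sin\theta_x\sin\theta_y}^+_{D,h}$. By (F1) this kernel is non negative and decreasing in $h$. It is increasing in $D$, because removing a site amounts to putting an infinite field on it. For $\xi\ge1$ let $\Gamma_\xi$ be the kernel of $(-\Delta+\xi^{-2})^{-1}$ on $\Z^d$, and recall that
\begin{equation}\label{green}
0\le\Gamma_\xi(x)\le C(1+|x|)^{2-d}e^{-c|x|/\xi}.
\end{equation}

\begin{lemma}\label{lem:IR}
For all $h\ge0$ and $r\ge1$ we have $\sum_{y\in\La_r}G_{D,h}(0,y)\le Cr^2/\beta$. If $h\ge\xi^{-2}$ on $D$ and $f\ge0$, then $(f,G_{D,h}f)\le2\beta^{-1}(f,\Gamma_\xi f)$.
\end{lemma}

\begin{proof}
If $h\ge\xi^{-2}$ on $D$, then $G_{D,h}$ is pointwise smaller than the corresponding kernel $G$ on a large torus in the field $\xi^{-2}$. By (F3), $\hat G(p)\le1/(\beta\epsilon(p))$, where $\epsilon$ is the symbol of $-\Delta$. By (F4), $\hat G(p)\le\hat G(0)\le\xi^2/\beta$. Hence $\hat G\le2\beta^{-1}(\epsilon+\xi^{-2})^{-1}$, and the second claim follows as the torus grows. By positivity and translation invariance,
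\[
\sum_{y\in\La_r}G(0,y)\le|\La_r|^{-1}(\mathbf 1_{\La_{2r}},G\,\mathbf 1_{\La_{2r}}).
\]
On large tori the right side is at most $Cr^2/\beta$, by \eqref{green}. Letting $\xi\to\infty$ gives the first claim for $h=0$, and hence for all $h\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coex}]
Let $\hat h=h\mathbf 1_{|x|\ge2^j}$, and take the boundary condition $\eta\equiv i$, which is orthogonal to the field. Apply Lemma \ref{lem:LY} in the frame whose first axis is $i$, and then Lemma \ref{lem:IR}. If $j$ is large, uniformly in $\La$,
\[
\av{\cos\theta_0}^{i}_{\La,\hat h}\le\beta\sum_yG_{\La,0}(0,y)\hat h(y)\le C\sum_{k\ge j}4^k\max_{2^k\le|x|<2^{k+1}}h(x)\le\frac{m^*}2 .
\]
On the other hand $\av{\cos\theta_0}^+_{\La,\hat h}\ge m^*$ by (F1). So there are two distinct DLR measures for $\hat h$. As in \cite{BCCP}, we multiply them by the local function $\exp(\beta\sum_x(h-\hat h)(x)\cos\theta_x)$ and normalize. This is a bijection from the DLR measures for $\hat h$ to those for $h$.
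\end{proof}

\section{Boundary conditions in a quadrant}

The rest of the paper is devoted to the following result.

\begin{theorem}\label{thm:uniq}
There are $\beta_0$ and $\kappa$, depending only on $d$, with the following property. Let $\beta\ge\beta_0$ and $C_0\ge1$. Suppose that there are arbitrarily large $R$ for which one can find $\xi\in[(\log R)^\kappa,R(\log R)^{-\kappa}]$ such that
\begin{equation}\label{hyp}
h\ge\xi^{-2}\ \text{ on }\La_R,\qquad h\le C_0\xi^{-2}\ \text{ on }\La_R\setminus\La_{R/8}.
\end{equation}
Then $\mu^+_h$ is the only DLR measure. This applies to \eqref{field} for every $\alpha<2$ and $h^*>0$.
\end{theorem}

For \eqref{field} one takes $\xi^{-2}=h^*R^{-\alpha}$. The theorem also covers positive fields of order $|x|^{-2}(\log|x|)^{2\kappa+1}$ at infinity, whereas Theorem \ref{thm:coex} covers those of order $|x|^{-2}(\log|x|)^{-2}$.

In this section we study a restricted class of boundary conditions. The estimates hold at every temperature. We begin with Pfister's bound. For $a:\Z^d\to\mathbb R/2\pi\Z$ and a finite set $D$, let
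\[
\cE(a)=\sum_{\{x,y\}\cap D\ne\emptyset}|e^{ia_x}-e^{ia_y}|^2+\sum_{x\in D}h(x)|e^{ia_x}-1|^2 .
\]

\begin{lemma}\label{lem:rot}
The partition functions in $D$ satisfy $(Z^\eta)^2\le e^{\beta\cE(a)}Z^{\eta e^{ia}}Z^{\eta e^{-ia}}$. If $a=0$ outside $D$, then for every event $\cC$
\begin{equation}\label{rot}
\mu^\eta_{D,h}(\theta+a\in\cC)\le e^{\beta\cE(a)/2}\,\mu^\eta_{D,h}(\cC)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The identity $\cos(s+t)+\cos(s-t)=2\cos s-|e^{it}-1|^2\cos s$ gives $H(\theta+a)+H(\theta-a)\le2H(\theta)+\cE(a)$. Insert this in the Gibbs weight and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{definition}
Let $Q=\{e^{i\theta}:|\theta|\le\pi/4\}$ and $\delta=1/20$. A site is \emph{stray} if $S_x\notin Q$, and \emph{tilted} if $|S_x-1|>\delta$. A \emph{stray path} is a nearest neighbor path of stray sites. A boundary condition for $D$ is \emph{admissible} if it takes values in $Q$ at the sites adjacent to $D$.
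\end{definition}

Consider the frame $v=e^{i\pi/4}$, $\bar v=e^{-i\pi/4}$. Write $b\preceq b'$ if $b_x\cdot v\le b'_x\cdot v$ and $b_x\cdot\bar v\ge b'_x\cdot\bar v$ for all $x$. The second derivatives of $\log Z$ are covariances, so (F1) gives
\begin{equation}\label{super}
\frac{Z(b+f)}{Z(b)}\le\frac{Z(b'+f)}{Z(b')}\qquad\text{if }b\preceq b'\text{ and }0\preceq f,
\end{equation}
provided that the four fields have non negative components in this frame.

Let $n_x$ be the number of neighbors of $x\in D$ which lie outside $D$. An admissible boundary condition acts as a field lying between $\beta n(1-i)$ and $\beta n(1+i)$ in the order $\preceq$. We denote by $\av{\cdot}^{1\pm i}$ the expectations with these two boundary fields. Put $p_{D,h}(x)=\beta\sum_yG_{D,h}(x,y)n_y$. Lemma \ref{lem:LY}, in the frame $1,i$, gives
\begin{equation}\label{linear}
\av{\sin\theta_x}^{1+i}_{D,h}\le p_{D,h}(x),\qquad
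\log\av{e^{\sum f_x\sin\theta_x}}^{1+i}_{D,h}\le(f,p_{D,h})+\tfrac12(f,G_{D,h}f)
\end{equation}
for $f\ge0$. The second bound is obtained by applying the lemma with transverse field $\beta n+tf$ and integrating over $t\in[0,1]$.

\begin{lemma}\label{lem:exit}
If $\La_s(x)\subset D$ and $h\ge\xi^{-2}$ on $\La_s(x)$, with $\xi\ge1$, then $p_{D,h}(x)\le C\xi/s$.
\end{lemma}

\begin{proof}
By its definition $p$ is decreasing in $h$. By (F4),
\[
p_{D,h}(x)=\av{\cos\theta_x}^+_{D,h}-\beta\sum_{y\in D}G_{D,h}(x,y)h(y),
\]
so $p\le1$, and $p$ is decreasing in $D$ by (F1). We may thus assume $s\ge4\xi$. By monotonicity and translation, it is enough to bound the average of $p$ over $D'=\La_{s/2}$ in the uniform field $\xi^{-2}$.

Let $F(\varphi)$ be the logarithm of the partition function of $D'$ with boundary condition $e^{i\varphi}$. It is an even function, and (F4) gives
\[
F''(0)=-\beta\sum_yn_y\av{\cos\theta_y}+\beta^2(n,Gn)=-\beta\xi^{-2}\sum_{y\in D'}p(y).
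\]
Apply Lemma \ref{lem:rot} with $a_y=\varphi\,(1-\operatorname{dist}(y,\Z^d\setminus D')/\xi)_+$. This yields $F(0)-F(\varphi)\le C\beta\varphi^2s^{d-1}/\xi$, and hence $\sum_yp(y)\le C\xi s^{d-1}$.
\end{proof}

\begin{lemma}\label{lem:forget}
Let $D_j\supset\La_{s_j}$ and $h\ge\xi_j^{-2}$ on $\La_{s_j}$, where $\xi_j\ge1$ and $\xi_j/s_j\to0$. If the $\eta_j$ are admissible, then $\mu^{\eta_j}_{D_j,h}\to\mu^+_h$ weakly.
\end{lemma}

\begin{proof}
Under $\av{\cdot}^{1+i}$, conditionally on all the cosines, the signs $\sigma_x$ of the sines form an Ising ferromagnet in a non negative field. Its random cluster representation gives $0\le\av{\sigma_A}\le\sum_{x\in A}\av{\sigma_x}$ when $|A|$ is odd. By \eqref{linear} and Lemma \ref{lem:exit}, every monomial of odd degree in the sines therefore has vanishing expectation as $j\to\infty$. Since $\av{\cdot}^{1-i}$ is the mirror image of $\av{\cdot}^{1+i}$, the two have asymptotically the same expectations for all continuous local functions.

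For finitely supported $f=f^1v+f^2\bar v$ with $f^1,f^2\ge0$, let
\[
\Psi^\eta(f^1,f^2)=\log\av{e^{\sum f_x\cdot S_x}}^{1+i}-\log\av{e^{\sum f_x\cdot S_x}}^{\eta}.
\]
By \eqref{super}, for admissible $\eta$,
\[
\Psi^{1-i}(0,f^2)\le\Psi^\eta(0,f^2)\le\Psi^\eta(f^1,f^2)\le\Psi^\eta(f^1,0)\le\Psi^{1-i}(f^1,0).
\]
The first and last terms tend to zero. Taking $\eta=\eta_j$ and $\eta\equiv1$, we see that the Laplace transforms of $\mu^{\eta_j}_{D_j,h}$ converge to those of $\mu_h^+$ on an orthant. This implies weak convergence.
\end{proof}

The next estimate will play the role of a Peierls bound. Put $\gamma(A)=\max_{x\in A}\sum_{y\in A}\Gamma_\xi(x-y)$.

\begin{lemma}\label{lem:peierls}
There is $C_1=C_1(d)$ such that, if $\eta$ is admissible, $h\ge\xi^{-2}$ on $D$, and $A\subset D$ is at distance more than $C_1\xi$ from $\Z^d\setminus D$, then
\[
\mu^\eta_{D,h}(\text{every site of $A$ is tilted})\le24^{|A|}\exp\big(-c\beta|A|/\gamma(A)\big).
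\]
\end{lemma}

\begin{proof}
The tilted angles are covered by twelve arcs: $I=[\delta,3\pi/8]$, the arcs $I_j=[j\pi/8,(j+1)\pi/8]$ for $3\le j\le7$, and their mirror images. At least $|A|/12$ spins of $A$ lie in the same arc. We fix this arc and the set $A'$ of these sites, in at most $12\cdot2^{|A|}$ ways. By symmetry the arc is $I$ or one of the $I_j$.

The reflection in the line at angle $(j+3)\pi/16$ maps $I_j$ onto $[\pi/4,3\pi/8]\subset I$, and $Q$ lies on the same side of this line as the image. Condition on the configuration modulo such reflections of individual spins. The sides on which the spins lie then form an Ising ferromagnet, in a field pointing to the side of $Q$. By Griffiths' first inequality, the probability that all the spins of $A'$ are in $I_j$ is at most the probability that they are all in $I$.

On $I$ we have $S\cdot v\ge1/\sqrt2+\delta/2$, while always $S\cdot v\le(1+\sin\theta)/\sqrt2$. Choose $C_1$ so that Lemma \ref{lem:exit} gives $p_{D,h}\le\delta/4$ on $A$. By \eqref{super}, \eqref{linear} and Lemma \ref{lem:IR}, for $\lambda>0$,
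\begin{align*}
\mu^\eta_{D,h}(\theta_x\in I\ \ \forall x\in A')
&\le e^{-\lambda(1/\sqrt2+\delta/2)|A'|}\av{e^{\lambda\sum_{A'}S_x\cdot v}}^{1+i}_{D,h}\\
&\le\exp\Big(-\frac{\lambda\delta}4|A'|+\frac{\lambda^2\gamma(A)}{2\beta}|A'|\Big).
\end{align*}
Take $\lambda=\beta\delta/(4\gamma(A))$.
\end{proof}

Finally we show that two admissible surfaces almost decouple. An \emph{inner datum} $\mathfrak i$ is a set $E_1$ with $\La_R\subset E_1\subset\La_{7R/5}$, together with spins in $Q$ at those of its sites which are adjacent to its complement. An \emph{outer datum} $\mathfrak o$ is defined in the same way, for a set $E_2$ which contains $\Z^d\setminus\La_{2R}$ and is disjoint from $\La_{8R/5}$. Let $Z(\mathfrak i,\mathfrak o)$ be the partition function of $\Z^d\setminus(E_1\cup E_2)$ in zero field.

\begin{lemma}\label{lem:cross}
For large $R$ there are positive functions $F_1,F_2$ such that
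\[
F_1(\mathfrak i)F_2(\mathfrak o)\le Z(\mathfrak i,\mathfrak o)\le e^{C\beta R^{d-2}}F_1(\mathfrak i)F_2(\mathfrak o).
\]
\end{lemma}

\begin{proof}
Consider $\La_{2R+1}$ with free boundary condition. For fields $b,b'$ supported in $\La_{7R/5}$ and $f,f'$ supported outside $\La_{8R/5}$, let
\[
X(b,b';f,f')=\log\frac{Z(b+f)Z(b'+f')}{Z(b+f')Z(b'+f)} .
\]
Let $b_-,f_-$ be equal to $T\bar v$, and $b_+,f_+$ to $Tv$, on these two regions. The quantity $X$ is additive in each pair of arguments. So \eqref{super} gives
\[
0\le X(b_-,b;f_-,f)\le X(b_-,b_+;f_-,f_+)
\]
whenever the components of $b$ and $f$ along $v$ and $\bar v$ lie in $[0,T]$.

Take $b=TS$ on $E_1$, with $S=1$ where the datum prescribes nothing, and $b=0$ elsewhere. Define $f$ similarly from $\mathfrak o$, and let $T\to\infty$. The spins are frozen, and the diverging factors cancel in $X$. If $\mathfrak i_\pm,\mathfrak o_\pm$ are the data corresponding to $b_\pm,f_\pm$, we obtain
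\[
1\le\frac{Z(\mathfrak i,\mathfrak o)Z(\mathfrak i_-,\mathfrak o_-)}{Z(\mathfrak i,\mathfrak o_-)Z(\mathfrak i_-,\mathfrak o)}\le\Big(\frac{W_0}{W_{\pi/2}}\Big)^2 .
\]
Here $W_\varphi=W_{-\varphi}$ is the partition function of $\La_{8R/5}\setminus\La_{7R/5}$ with constant inner and outer boundary conditions at relative angle $\varphi$. Lemma \ref{lem:rot}, with $a$ interpolating linearly in $|x|$ from $0$ to $\pi/2$, bounds the right side by $e^{C\beta R^{d-2}}$.
\end{proof}

\section{The influence of arbitrary boundary conditions}

In this section we prove the Harnack inequality.

\begin{theorem}\label{thm:harnack}
There are $\beta_0$ and $\kappa_1$, depending only on $d$, such that the following holds for $\beta\ge\beta_0$ and $R\ge R_0(\beta)$. For all boundary conditions $\eta,\eta'$ and all events $E$ depending on the spins in $\La_R$,
\[
\mu^\eta_{\La_{2R},0}(E)\le\exp\big(R^{d-2}(\log R)^{\kappa_1}\big)\,\mu^{\eta'}_{\La_{2R},0}(E).
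\]
\end{theorem}

From now on $R$ is large, depending on $\beta$ and $C_0$. Let $K=\lceil\log_2R\rceil$. Constants depending on $\beta$ or $C_0$ will be absorbed into powers $K^C$, whose exponents depend only on $d$. Let $\ell=2^{k_0}$ be the smallest power of two which is at least $K^4$.

A \emph{dyadic cube} is a set $P=z+[0,2^k)^d$ with $z\in2^k\Z^d$, and its side is denoted by $s_P$. Dyadic cubes of side $\ell$ are called \emph{blocks}. We write $P^{(j)}$ for the set of sites within distance $js_P$ of $P$, and $P^*=P^{(10)}$. Define $J$ by $10^J\le\ell/10<10^{J+1}$ and put $w=2^J$. Then $K\le w\le\ell^{1/3}$.

\begin{lemma}\label{lem:witness}
For each block $B$ there is a family $\cW(B)$ of at most $C^w$ subsets of $B^{(1)}$, called \emph{witnesses}, with the following properties. Each witness $A$ has $w$ points and satisfies
\begin{equation}\label{thin}
|A\cap\La_r(x)|\le Cr^{1/2}\qquad\text{for all $x$ and all $r\ge1$}.
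\end{equation}
A set $U$ contains a witness if {\rm(i)} it contains a path which starts in $B$ and reaches distance $\ell$ from its starting point, or if {\rm(ii)} $|U\cap B|\ge\delta|B|$.
\end{lemma}

\begin{proof}
(i) We build a binary tree whose nodes of level $j$ are points of $10^j\Z^d$ within distance $10^j/2$ of the path. The root has level $J$ and is a closest such point to the start of the path. Given a node $z$ of level $j\ge1$, the path has points at distance $10^j$ and $2\cdot10^j$ from $z$. We round them to $10^{j-1}\Z^d$, which preserves these distances, and take the results as the children of $z$.

The descendants of a node of level $j$ stay within $\frac{20}9\,10^j$ of it. Hence leaves below different children of that node are at distance at least $10^j/2$. The leaves are thus $w$ distinct sites of the path, they lie in $B^{(1)}$, and \eqref{thin} holds because $\log_{10}2<1/2$. There are at most $C$ choices for each node, so at most $C^w$ trees.

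(ii) Let $q\in[w/\delta,2w/\delta)$ be a power of two. Partition $B$ into arithmetic progressions parallel to the first axis, with $q$ terms and step $\ell/q$. One of them contains $w$ points of $U$. There are at most $\ell^d2^q\le C^w$ such $w$-point sets. Each has at most $\min(w,1+2rq/\ell)\le1+r^{1/2}$ points in $\La_r(x)$.
\end{proof}

We next decompose the configuration into scales. For an \emph{index} $t=(k,z)$, with $k\ge0$ and $z\in2^k\Z^d$, let $M_t$ be the average of $S$ over $z+[0,2^k)^d$, and put
\[
\phi_t(x)=\prod_{i=1}^d\big(1-2^{-k}|x_i-z_i|\big)_+,\qquad m_k=\sum_zM_{k,z}\,\phi_{k,z},\qquad c_{k,z}=M_{k,z}-m_{k+1}(z).
\]
For each $k$ the $\phi_{k,z}$ form a partition of unity. We have $m_0=S$ and $|c_t|\le2$. Since $m_{k+1}$ is multilinear on the cells of level $k$,
\begin{equation}\label{wave}
m_k-m_{k+1}=\sum_zc_{k,z}\,\phi_{k,z}.
\end{equation}
The coefficient $c_t$ is a linear combination of the spins in $T_t=\La_{3\cdot2^k}(z)$, with weights of sum zero and of size at most $C2^{-kd}$. By the Poincar\'e inequality in $T_t$, there is a real function $g_t$ on the edges of $T_t$ such that
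\begin{equation}\label{gt}
c_t=\sum_eg_t(e)\nabla_eS,\qquad\|g_t\|_2^2\le C2^{-k(d-2)} .
\end{equation}

\begin{definition}
An index $t=(k,z)$ is \emph{bad} if $k\ge k_0$ and $|c_t|>\delta/K$. A block $B$ is \emph{rough} if $|S_x-m_{k_0}(x)|>\delta$ at all sites of some $A\in\cW(B)$. It is \emph{tilted} if all sites of some $A\in\cW(B)$ are tilted. For a cube $U$ let
\[
Y(U)=\sum_{t\text{ bad},\ T_t\subset U}2^{k(d-2)}+\#\{B\text{ rough}:B^{(2)}\subset U\}.
\]
\end{definition}

The variable $Y(U)$ depends only on the spins in $U$. Let $\mu_{\rm per}$ be the Gibbs measure in zero field on the torus of side $10R$.

\begin{lemma}\label{lem:Y}
If $\beta\ge\beta_0$, $U$ is a cube of side at most $R$ and $s\ge1$, then $\mu_{\rm per}(Y(U)\ge K^4s)\le e^{-s}$.
\end{lemma}

\begin{proof}
By (F3), $\mu_{\rm per}(\sum_eg(e)\cdot\nabla_eS\ge u)\le\exp(-\beta u^2/2\|g\|_2^2)$ for $u\ge0$. If $Y(U)\ge K^4s$, then either some level $k$ or the rough blocks contribute at least $K^3s$.

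Suppose that $N\ge1$ given indices of level $k$ are bad. For some $u_t\in\{\pm1,\pm i\}$ we have $\sum_tu_t\cdot c_t\ge N\delta/2K$. The cubes $T_t$ have bounded overlap, so $\|\sum_tu_tg_t\|_2^2\le CN2^{-k(d-2)}$. Summing over the positions and the $u_t$, the probability of having $N$ bad indices of level $k$ is at most
\[
(4R^d)^N\exp\big(-c\beta N2^{k(d-2)}/K^2\big)\le\exp\big(-cN2^{k(d-2)}/K^2\big),
\]
because $2^k\ge K^4$. So level $k$ contributes $K^3s$ with probability at most $e^{-cKs}$.

Among the rough blocks we can keep a fraction $3^{-d}$ for which the sets $B^{(1)}$ are disjoint. Fix $N$ such blocks and a witness for each, and let $A$ be the union of the witnesses. It satisfies \eqref{thin} for $r\le\ell$. For some $u_x\in\{\pm1,\pm i\}$, \eqref{wave} gives
\[
\frac{\delta|A|}2\le\sum_{x\in A}u_x\cdot\big(S_x-m_{k_0}(x)\big)=\sum_{k<k_0}\sum_zU_{k,z}\cdot c_{k,z},\qquad U_t=\sum_{x\in A}u_x\phi_t(x).
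\]
We have $|U_{k,z}|\le C2^{k/2}$ and $\sum_z|U_{k,z}|\le|A|$. By \eqref{gt},
\[
\Big\|\sum_zU_{k,z}\,g_{k,z}\Big\|_2^2\le C2^{-k(d-2)}2^{k/2}|A|\le C2^{-k/2}|A| .
\]
Summing the norms over $k$, we find that the event has probability at most $e^{-c\beta|A|}$, where $|A|=wN$. The number of choices is at most $(R^dC^w)^N$, and $w\ge K$. So the total probability is at most $e^{-N}$ if $\beta_0$ is large. Altogether we obtain the bound $Ke^{-cKs}\le e^{-s}$.
\end{proof}

We now construct the rotations. Let $\rho\in[\ell,R]$ be a power of two. The \emph{cost} of a family $\cP$ of dyadic cubes in $\La_{3R}$, with sides in $[\ell,\rho]$, is
\[
\operatorname{cost}(\cP,\theta)=\sum_{P\in\cP}\big(s_P^{d-2}+Y(P^*)\big).
\]

\begin{lemma}\label{lem:clean}
For every $\tau\ge1$ there is a deterministic set $\cA_\tau$ of functions $a:\Z^d\to\mathbb R/2\pi\Z$ such that
\[
\log|\cA_\tau|\le K^C\tau,\qquad\sum_e|\nabla_ee^{ia}|^2\le K^C\tau,\qquad|\operatorname{supp}a|\le C\rho^2\tau\qquad(a\in\cA_\tau),
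\]
and with the following property. If $\operatorname{cost}(\cP,\theta)\le\tau$, there is $a\in\cA_\tau$, vanishing outside $\bigcup_{P\in\cP}P^*$, such that for every block $B$:

\smallskip\noindent
if each tilted block of $\theta$ in $B^{(2)}$ is contained in a cube of $\cP$, then $\theta+a$ has no stray path which starts in $B$ and reaches distance $\ell$ from its starting point.
\end{lemma}

\begin{proof}
We construct $a$ from $(\cP,\theta)$, and let $\cA_\tau$ be the set of all functions obtained in this way.

\emph{A sparse approximation.} Let $2^{k_1}=\rho$, and let a tilde denote rounding to $(\delta/K)\Z^2$. Put
\[
m=\sum_z\tilde M_{k_1,z}\,\phi_{k_1,z}+\sum_{t\text{ bad},\ k<k_1}\tilde c_t\,\phi_t .
\]
Each level contributes an error of at most $\delta/K$, so $|m-m_{k_0}|\le\delta$ by \eqref{wave}. Let $P\in\cP$. A level with $2^k\ge s_P$ has at most $C$ terms whose supports meet $P^{(5)}$, and its gradient is at most $C2^{-k}$. A term with $2^k<s_P$ whose support meets $P^{(5)}$ is counted in $Y(P^*)$, and its Dirichlet energy is at most $C2^{k(d-2)}$. The Cauchy--Schwarz inequality over the levels gives
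\begin{equation}\label{energy}
\sum_{e\subset P^{(5)}}|\nabla_em|^2\le CK\big(s_P^{d-2}+Y(P^*)\big).
\end{equation}
Moreover at most $CK\tau$ terms are needed to describe $m$ on $V=\bigcup_PP^{(5)}$.

\emph{The rotation.} Let
\[
\chi(x)=\max_{P\in\cP}\big(1-\operatorname{dist}(x,P^{(3)})/s_P\big)_+,\qquad u=(1-\chi)m+\chi,
\]
with $\chi=0$ if $\cP$ is empty. Then $\sum_e|\nabla_e\chi|^2\le C\tau$, so \eqref{energy} shows that both $m$ and $u$ have energy at most $CK\tau$ in $V$. Write $\Pi(z)=z/|z|$. For $\omega\in\mathbb C$ with $|\omega|\le\delta$, different from the values of $m$ and $u$ on $V$, set
\[
e^{ia}=\Pi(u-\omega)\,\overline{\Pi(m-\omega)}\ \text{ on }V,\qquad a=0\ \text{ elsewhere}.
\]
Note that $a=0$ wherever $\chi=0$. We have $|\Pi(z-\omega)-\Pi(z'-\omega)|\le2\min(1,|z-z'|/|z-\omega|)$. The average of the square of this quantity over the disc $|\omega|\le\delta$ is at most
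\[
C|z-z'|^2\log\big(2+|z-z'|^{-1}\big)\le CK|z-z'|^2+CR^{-d}.
\]
There are at most $CR^d$ edges in $V$. So we can choose $\omega$, as a function of $\cP$ and $m|_V$, in such a way that $\sum_e|\nabla_ee^{ia}|^2\le CK^2\tau$.

\emph{Rough blocks.} For each rough block $B$ such that $\chi=1$ on $B^{(1)}$, we add to $a$, at every site of $B^{(1)}$, a multiple of $\pi/2$ which brings the rotated spin into $Q$. These blocks are counted in the cost. The correction therefore adds at most $C\ell^d\tau$ to the energy, and for given blocks it can be made in at most $\exp(C\ell^d\tau)$ ways.

The function $a$ is determined by at most $\tau$ cubes, at most $CK\tau$ terms of $m$, at most $\tau$ rough blocks, and the correction. Each cube, term or block can be chosen in at most $R^C$ ways. This proves the bound on $|\cA_\tau|$. The support of $a$ has at most $C\sum_Ps_P^d\le C\rho^2\tau$ sites.

\emph{Absence of stray paths.} Let $B$ be as in the statement and suppose that $\theta+a$ has such a path. Then some witness $A\in\cW(B)$ consists of stray sites of $\theta+a$. None of these sites was involved in the correction.

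Assume first that $\chi=1$ on $B^{(1)}$. Then $B$ is not rough, so some $x\in A$ has $|S_x-m(x)|\le2\delta$. Since $u(x)=1$, the angle of $S_xe^{ia_x}$ is at most $\arcsin3\delta+\arcsin\delta<\pi/4$ in modulus. This is a contradiction.

Otherwise $B^{(2)}$ contains no tilted block, since such a block would lie in some $P\in\cP$, and then $B^{(1)}\subset P^{(3)}$. By Lemma \ref{lem:witness}(ii), the average spin in each block of $B^{(2)}$ is within $3\delta$ of $1$. Hence $|m-1|\le4\delta$ and $|u-1|\le4\delta$ on $B^{(1)}$, which gives $|a|\le2\arcsin5\delta$ on $A$. As $B$ is not tilted, some $x\in A$ has $|S_x-1|\le\delta$. The angle of $S_xe^{ia_x}$ is then at most $\arcsin\delta+2\arcsin5\delta<\pi/4$ in modulus, again a contradiction.
\end{proof}

We shall repeatedly use the following \emph{exploration}. Starting from a surface $\Sigma_r$, reveal the spins on it, on the stray paths which start from it and run on a given side of it, and at the neighbors of these paths. The revealed set is determined by the spins it contains, and its sites adjacent to the unexplored region on that side are not stray. Conditionally on what has been revealed, that region therefore has an admissible boundary condition.

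\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Let $\Theta(R)$ be the smallest number such that the inequality of the theorem holds with the factor $e^{\Theta(R)}$. It is finite, being at most $C\beta R^{d-1}$. We bound it in terms of $\Theta(R')$, where $R'=\lfloor R/20\rfloor$.

Let $\nu$ be the Gibbs measure in zero field in $\La_{2R}\setminus\La_R$, with arbitrary inner and outer boundary conditions $\zeta,\eta$, and let $W(\zeta,\eta)$ be its partition function. Cover $\{1.15R\le|x|\le1.85R\}$ by $C$ cubes $\La_{R'/2}(z)$ with centers in this set. By the DLR property, the marginal of $\nu$ on $\La_{R'}(z)$ is at most $e^{\Theta(R')}$ times that of $\mu_{\rm per}$. Lemma \ref{lem:Y} shows that, with $\nu$-probability at least $1/2$,
\begin{equation}\label{typ}
\sum_zY(\La_{R'}(z))\le CK^4\big(\Theta(R')+K\big).
\end{equation}

Let $\rho\in[\ell,R/K]$ be a power of two. Let $\cP_r$ consist of all the dyadic cubes of side $\rho$ within distance $3\ell$ of $\Sigma_r$. As $r$ runs over the multiples of $10\rho$ these families are disjoint, and the sets $P^*$ have bounded overlap. So on the event \eqref{typ} there are $r_1\in[1.2R,1.3R]$ and $r_2\in[1.7R,1.8R]$ with
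\[
\operatorname{cost}(\cP_{r_1}\cup\cP_{r_2},\theta)\le\tau:=CK^5\Big(\frac\rho R\,\Theta(R')+\frac{R^{d-1}}\rho\Big).
\]
Let $\cC$ be the event that no stray path in $\La_{2R}\setminus\La_R$ joins $\Sigma_{R+1}$ to $\Sigma_{7R/5}$, and none joins $\Sigma_{2R}$ to $\Sigma_{8R/5+1}$. By Lemma \ref{lem:clean}, on the event \eqref{typ} we have $\theta+a\in\cC$ for some $a\in\cA_\tau$ supported in $\La_{2R}\setminus\La_R$. Summing \eqref{rot} over these $a$ gives $1/2\le e^{K^C\tau}\nu(\cC)^{1/2}$. Hence the partition function $W_\cC$ restricted to $\cC$ satisfies, for all $\zeta$ and $\eta$,
\begin{equation}\label{WC}
e^{-K^C\tau}\,W(\zeta,\eta)\le W_\cC(\zeta,\eta)\le W(\zeta,\eta).
\end{equation}

On $\cC$, the explorations outwards from $\Sigma_{R+1}$ and inwards from $\Sigma_{2R}$ produce an inner datum and an outer datum. Thus
\[
W_\cC(\zeta,\eta)=\iint Z(\mathfrak i,\mathfrak o)\,d\lambda_\zeta(\mathfrak i)\,d\lambda'_\eta(\mathfrak o),
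\]
where the positive measures $\lambda_\zeta$ and $\lambda'_\eta$ carry the Gibbs weights of the explored regions. The first does not depend on $\eta$, and the second does not depend on $\zeta$. By Lemma \ref{lem:cross} and \eqref{WC}, $W(\zeta,\eta)$ equals a function of $\zeta$ times a function of $\eta$, up to a factor $e^{K^C\tau}$.

The marginal of $\mu^\eta_{\La_{2R},0}$ on $\La_R$ has density proportional to $W(\zeta,\eta)$ times a function of $\zeta$ alone. We conclude that, for some $C_2=C_2(d)\ge1$,
\[
\Theta(R)\le K^{C_2}\Big(\frac\rho R\,\Theta(R')+\frac{R^{d-1}}\rho\Big).
\]
Choose $\rho$ between $\frac12RK^{-C_2-1}$ and $RK^{-C_2-1}$. Then $\Theta(R)\le\frac12\Theta(R')+2K^{2C_2+1}R^{d-2}$ for all large $R$. Iterating this inequality proves the theorem.
\end{proof}

\section{Uniqueness at low temperatures}

We now prove Theorem \ref{thm:uniq}. Fix $R$ and $\xi$ as in its statement, and let $\nu=\mu^\eta_{\La_R,h}$ with arbitrary $\eta$. Let $\rho$ be the largest power of two not exceeding $\xi$. If $\kappa$ is large, then $\rho\ge\ell$. For $r'<r$, let $\cC(r,r')$ be the event that no stray path joins $\Sigma_r$ to $\Sigma_{r'}$. We shall show that, uniformly in $\eta$,
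\begin{equation}\label{goal}
\nu\big(\cC(2R/5,R/4)\big)\ge1-(dK+1)/R .
\end{equation}

This is enough. On the event in \eqref{goal}, the exploration inwards from $\Sigma_{2R/5}$ leaves a domain $D\supset\La_{R/5}$ with an admissible boundary condition. Lemma \ref{lem:forget} holds for arbitrary sequences of such domains and boundary conditions. Hence $\mu^\eta_{\La_R,h}\to\mu^+_h$ uniformly in $\eta$ along the given values of $R$, and every DLR measure equals $\mu_h^+$.

The proof of \eqref{goal} has three ingredients. On scales below $\xi$ the field is negligible and Theorem \ref{thm:harnack} limits the price of removing defects. Inside an admissible surface the defects are unlikely. Finally, a well chosen surface meets only a small fraction of them.

\begin{lemma}\label{lem:morrey}
With $\nu$-probability at least $1-1/R$, every dyadic cube $P$ with $\ell\le s_P\le\rho$ which meets $\La_{R/2}\setminus\La_{R/4}$ satisfies $Y(P^*)\le K^Cs_P^{d-2}$.
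\end{lemma}

\begin{proof}
Write $s=s_P$ and choose $z$ with $P^*\subset\La_{11s}(z)$. The cube $\La_{22s}(z)$ lies in $\La_R\setminus\La_{R/8}$. By \eqref{hyp}, the total field in it is at most $CC_0\xi^{-2}s^d\le CC_0s^{d-2}$. Removing this field and applying Theorem \ref{thm:harnack}, we see that the marginal of $\nu$ on $P^*$ is at most $\exp(K^Cs^{d-2})$ times that of $\mu_{\rm per}$. By Lemma \ref{lem:Y}, the bound fails for $P$ with probability at most $e^{-K^2}$, if its exponent is large enough. There are at most $CR^d$ cubes.
\end{proof}

We call $\mathcal M$ the event of Lemma \ref{lem:morrey}.

\begin{definition}
For $R/4<r\le R/2$, the \emph{content} $N(r)$ is the minimum of $\sum_Ps_P^{d-2}$ over the families of dyadic cubes, with sides in $[\ell,\rho]$, which cover all the tilted blocks meeting $\La_r\setminus\La_{R/4}$.
\end{definition}

The content is increasing in $r$, is at most $R^d$, and depends only on the spins in $\La_{r+2\ell}$.

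\begin{lemma}\label{lem:content}
Let $\beta\ge\beta_0$, $R/4<r''<r'<r\le R/2$ and $r'-r''\ge C_1\xi+3\ell$. Then for all $N>0$
\[
\nu\big(\cC(r,r'),\ N(r'')>N\big)\le\exp(-N/\ell^{d-2}).
\]
\end{lemma}

\begin{proof}
After exploring inwards from $\Sigma_r$, we may work in a domain $D$ with $\La_{r'-1}\subset D\subset\La_R$ and an admissible boundary condition.

We follow the proof of Frostman's lemma. Call a family of blocks \emph{sparse} if every dyadic cube $P$ with $\ell\le s_P\le\rho$ contains at most $(s_P/\ell)^{d-2}$ of them. Among the tilted blocks meeting $\La_{r''}\setminus\La_{R/4}$, choose a maximal sparse family. By maximality, each of these tilted blocks lies in a cube for which the bound is attained. The maximal such cubes are disjoint and form a cover. So the sparse family has at least $N(r'')/\ell^{d-2}$ members. We keep $q>3^{-d}N/\ell^{d-2}$ of them for which the sets $B^{(1)}$ are disjoint, and let $A$ be the union of one tilted witness for each.

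By \eqref{thin} and sparseness,
\[
|A\cap\La_s(x)|\le\begin{cases}Cs^{1/2},&1\le s\le\ell,\\ Cw(s/\ell)^{d-2},&\ell\le s\le\rho,\\ Cw(\rho/\ell)^{d-2}(s/\rho)^d,&s\ge\rho .\end{cases}
\]
Summing \eqref{green} over dyadic values of $s$ gives $\gamma(A)\le C+CKw/\ell^{d-2}\le C$. There are at most $(R^dC^w)^q$ possible sets $A$, and $|A|=wq$. By Lemma \ref{lem:peierls}, the probability that one of them consists of tilted sites is at most $(R^dC^we^{-c\beta w})^q$. Since $w\ge K$, this is at most $e^{-wq}$ for large $\beta_0$. The sum over $q$ gives the claim.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Put
\[
L=\Big\lfloor\frac R{10dK}\Big\rfloor,\qquad r_j=\frac R2-jL,\qquad N_j=2^{-j}R^d .
\]
Then $N(r_0)\le N_0$, and $r_j\ge2R/5$ for $j\le dK$. Also $\rho/L\le K^{2-\kappa}$. We claim that there is $C_3=C_3(d)\ge1$ such that, as long as $N_j\ge K^{C_3}$,
\begin{equation}\label{step}
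\nu\big(\mathcal M,\ N(r_j)\le N_j,\ N(r_{j+1})>N_{j+1}\big)\le1/R .
\end{equation}

Take a configuration in this event and an optimal cover for $N(r_j)$. The interval $[r_j-L/2,\,r_j-L/4]$ contains at least $L/50\rho$ multiples $r$ of $10\rho$. Each cube of the cover is within distance $3\ell$ of at most one of the corresponding surfaces $\Sigma_r$. So for some $r$, the family $\cP$ of cubes within distance $3\ell$ of $\Sigma_r$ satisfies $\sum_{\cP}s_P^{d-2}\le50\rho N_j/L$. As $\mathcal M$ occurs,
\[
\operatorname{cost}(\cP,\theta)\le\tau:=1+K^CN_j\,\rho/L .
\]

Let $a\in\cA_\tau$ be given by Lemma \ref{lem:clean}. The condition of that lemma holds for every block meeting $\Sigma_r$, so $\theta+a\in\cC(r_j,r_j-3L/4)$. The support of $a$ is within distance $14\rho$ of $\Sigma_r$, so the rotation does not change $N(r_{j+1})$. By \eqref{hyp}, the field contributes at most $CC_0\xi^{-2}\rho^2\tau$ to $\cE(a)$, and thus $\cE(a)\le K^C\tau$.

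We now sum \eqref{rot} over the elements of $\cA_\tau$ supported in $\La_R\setminus\La_{R/8}$, and use Lemma \ref{lem:content}. The left side of \eqref{step} is at most
\[
e^{K^C\tau}\,\nu\big(\cC(r_j,r_j-3L/4),\ N(r_{j+1})>N_{j+1}\big)^{1/2}\le\exp\Big(K^C+K^{C-\kappa}N_j-\frac{N_j}{4\ell^{d-2}}\Big).
\]
The exponents $C$ do not depend on $\kappa$, and $\ell\le2K^4$. We choose $\kappa$ so that $K^{C-\kappa}\le1/(8\ell^{d-2})$, and then $C_3$ large. This proves \eqref{step}.

After at most $dK$ steps we have $N_j<K^{C_3}$. Hence $N(2R/5)\le K^{C_3}$ with probability at least $1-(dK+1)/R$.

Suppose now that a stray path joins $\Sigma_{2R/5}$ to $\Sigma_{R/4}$. Stray sites are tilted. So by Lemma \ref{lem:witness}(i), every $\Sigma_r$ with $R/4+2\ell\le r\le2R/5$ meets a tilted block. A cube $P$ meets at most $s_P\le s_P^{d-2}$ of these surfaces. Therefore $N(2R/5)\ge R/10>K^{C_3}$. This proves \eqref{goal}, and with it Theorem \ref{thm:uniq}.
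\end{proof}

\section{Concluding remarks}

At low temperature and in every dimension $d\ge3$, the field \eqref{field} leaves several DLR measures if $\alpha>2$ and only one if $\alpha<2$. Theorem \ref{thm:harnack} also has a consequence in zero field. The marginals on $\La_R$ of any two DLR measures have relative entropy at most $R^{d-2}(\log R)^{\kappa_1}$, which is the spin wave order up to logarithms, rather than the order $R^{d-1}$ of an interface.

We have not settled the case $\alpha=2$. Hardy's inequality suggests that the state opposite to the field survives when $h^*$ is small, but the logarithms lost in Lemma \ref{lem:clean} prevent us from proving this. We expect uniqueness for $\alpha<2$ at all temperatures. The assumption $\beta\ge\beta_0$ enters only through the counting in Lemmas \ref{lem:Y} and \ref{lem:content}. The same exponent should govern spins with three or more components. For them the main missing ingredient is a substitute for the order \eqref{super}.

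\end{document}
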